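\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\hX}{\widehat X}
\newcommand{\tX}{\widetilde X}
\newcommand{\bX}{\bar X}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Tr}{{\rm Tr}}

\title{Sharp error rates for the recursive marginal quantization\\ of the Euler scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Sagna showed that the recursive marginal quantization of a $d$-dimensional Euler scheme, with $n$ time steps and $N$ points per grid, has a strong error $O(nN^{-1/d})$. Under the same Lipschitz assumptions, we prove the bound $O(\sqrt n\,N^{-1/d})$, for the whole path and in every $L^p$ with $p<d+2$. If the diffusion matrix is non-degenerate at the starting point, the exact order of the quadratic error is $\min(1,\sqrt n\,N^{-1/d})$, and no recursive scheme with $N$ states has a smaller order. We also determine the optimal order when the grid sizes depend on time in an arbitrary way. Finally, for continuously differentiable, non-degenerate coefficients, we compute the exact asymptotic constant throughout the regime $nN^{-2/d}\to0$, both for the recursive marginal quantization and for the best recursive scheme. The upper bounds come from a reverse martingale property of the local errors. The lower bounds come from a weak type inequality for parabolic singular integrals.
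\end{abstract}

\section{Introduction}

Optimal quantization looks for the best approximation of a random vector by one that takes finitely many values. It originates in signal transmission (see \cite{GL}). In Numerical Probability it serves to turn expectations and conditional expectations into finite sums \cite{Pag}. In Finance, the random vectors of interest are usually the values of an $\R^d$-valued diffusion
\[
X_t=x_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad t\in[0,T],
\]
driven by a $q$-dimensional Brownian motion $W$ with filtration $({\cal F}_t)$. We always assume that $b$ and $\sigma$ are measurable and that
\begin{equation}\label{H}
b(\cdot,0),\ \sigma(\cdot,0)\mbox{ are bounded, and }b,\ \sigma\mbox{ are Lipschitz in $x$, uniformly in $t$.}\tag{H}
\end{equation}
Let $\Delta=T/n$, $t_k=k\Delta$ and $Z_k=(W_{t_k}-W_{t_{k-1}})/\sqrt\Delta$. The Euler scheme is given by $\bX_0=x_0$ and
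\[
\bX_{k+1}={\cal E}_k(\bX_k,Z_{k+1}),\qquad {\cal E}_k(x,z)=x+\Delta b(t_k,x)+\sqrt\Delta\,\sigma(t_k,x)z .
\]

\medskip
{\em The recursive marginal quantization algorithm.} This method of Pag\`es and Sagna \cite{PS} belongs to the family of Markovian quantizations \cite{PPP}. Given sizes $N_1,\dots,N_n\ge1$, it sets $\hX_0=x_0$ and
\begin{equation}\label{RMQ}
\tX_k={\cal E}_{k-1}(\hX_{k-1},Z_k),\qquad \hX_k={\rm Proj}_{\Gamma_k}(\tX_k),\qquad k=1,\dots,n,
\end{equation}
where $\Gamma_k$ is a quadratic optimal grid for $\tX_k$ at level $N_k$. We call it RMQ for short. The main theorem of \cite{PS} states that
\begin{equation}\label{old}
\|\bX_k-\hX_k\|_2\le C\sum_{\ell=1}^kN_\ell^{-1/d}.
\end{equation}
This was extended to product grids in \cite{FPS}, to general Markovian schemes in \cite{PSjump} and to $L^p$, $p<d+2$, in \cite{EP}. For equal sizes $N_\ell=N$, all these bounds are of order $nN^{-1/d}$, and we know of no better strong bound for \eqref{RMQ}. The behavior of bounds of this type as $n\to\infty$ is mentioned as an open problem in \cite{Liu}, in a McKean--Vlasov setting.

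Sums of {\em squared} local errors have been obtained for other problems: for backward dynamic programming on a quantization tree \cite{PSbsde}, for recursive dual quantization, whose randomized errors are forward martingale increments \cite{JP}, and for the lossy computation of sums of independent Gaussian variables \cite{YGK}. The last result contains the Brownian case of the orthogonality used below. As for lower bounds, the entropy inequality of Wu, Wang and Deng \cite[Section 5.1]{WWD} implies that, for Brownian motion, the error cannot vanish unless $N\ge n^{d/4-o(1)}$.

We prove three results.
\begin{itemize}
\item Under \eqref{H} alone, the sum in \eqref{old} can be replaced by $\big(\sum_{\ell\le k}t_\ell N_\ell^{-2/d}\big)^{1/2}$. This bound holds for the maximum over time, in $L^p$ for $p<d+2$ (Theorem~\ref{T1}).
\item If $\sigma\sigma^\star$ is non-degenerate at $x_0$, the least mean square error at time $t_k$ among {\em all} recursive schemes with sizes $N_1,\dots,N_k$ is of order
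\[
\Leb\Big(\bigcup_{\ell=1}^k\big[t_\ell(1-N_\ell^{-2/d}),\,t_\ell\big]\Big).
\]
RMQ attains this order, after a reduction of the sizes if they are not monotone (Theorem~\ref{T2}). For equal sizes, the $L^2$-error of RMQ at time $T$ is thus of order $\min(1,\sqrt nN^{-1/d})$.
\item For $C^1$, non-degenerate coefficients, the mean square error of RMQ is equivalent to an explicit constant times $nN^{-2/d}$, whenever $n\to\infty$ and $nN^{-2/d}\to0$. We also find the constant of the best recursive scheme (Theorem~\ref{T3}).
\end{itemize}

The first result has a short proof: the local errors $\tX_k-\hX_k$ are martingale increments when time is reversed. The other two require showing that a scheme cannot make its later quantization errors small by first gathering its mass on a small set. To this end, we combine a first order parametrix expansion (see \cite{KM} for Markov chains) with a weak $L^1$ bound and the positivity of the laws. This use of positivity and weak $L^1$ bounds goes back to Allard \cite{All}; see also De Philippis and Rindler \cite{DPR}.

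Section~\ref{S2} collects the facts on quantization that we need. Section~\ref{S3} states the three theorems and proves the first one. Sections~\ref{S4} and~\ref{S5} prove the other two. The technical lemmas are proved in the appendix.

\bigskip
\noindent{\sc Notations.} We write $b_k=b(t_k,\cdot)$, $\sigma_k=\sigma(t_k,\cdot)$, $a=\sigma\sigma^\star$ and $a_k=a(t_k,\cdot)$. The last grid time not exceeding $t$ is $\underline t$. Vectors carry the Euclidean norm and matrices the Frobenius norm, and $|v|_A^2=v^\star Av$. The density of ${\cal N}(0;\Sigma)$ is $g_\Sigma$. The positive constants $c$, $C$ may change from line to line. They may depend on $b,\sigma,x_0,T$, the dimensions and the integrability exponents, but never on $n$, $k$, the sizes or the scheme.

\section{Background on optimal quantization}\label{S2}

For an $\R^d$-valued random vector $Y\in L^p$, set
\[
e_{N,p}(Y)=\inf\big\{\|\dist(Y,\Gamma)\|_p:\ \Gamma\subset\R^d,\ {\rm card}(\Gamma)\le N\big\}.
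\]
The infimum is attained. If $\Gamma$ is optimal for $p=2$, the nearest neighbor projection $\widehat Y={\rm Proj}_\Gamma(Y)$ is called a quadratic optimal quantization of $Y$. It is {\em stationary}: $\E(Y\,|\,\widehat Y)=\widehat Y$.

\begin{thm}[see \cite{GL,LP}]
$(a)$ {\bf Zador's Theorem.} There is $J_d\in(0,\infty)$ such that, if $Y\in L^r$ for some $r>2$ and $Y$ has a density $f$, then
\[
\lim_{N\to\infty}N^{2/d}e_{N,2}(Y)^2=J_d\Big(\int f^{\frac d{d+2}}\Big)^{1+\frac2d}<\infty .
\]
$(b)$ {\bf Pierce's Lemma.} If $1\le p<r$, then $e_{N,p}(Y)\le K_{d,p,r}\|Y-x_0\|_r\,N^{-1/d}$ for all $Y$ and $N$.
\end{thm}

The laws that we quantize change with $n$ and $N$, so we need uniform versions of two known results. The first is the distortion mismatch property of \cite{GLP,PSbsde}. Its proof follows the strategy of these papers and keeps track of the constants.

\begin{lem}\label{Lmis}
Let $r>2$, $s=\|Y-x_0\|_r<\infty$ and $2\le p<r(d+2)/(r+d)$. Let $\widehat Y$ be a quadratic optimal quantization of $Y$ at level $N$. Then, with $C=C(d,p,r)$,
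\[
e_{N,2}(Y)^2-e_{N+1,2}(Y)^2\le Cs^2N^{-1-2/d}\qquad\mbox{and}\qquad\|Y-\widehat Y\|_p\le CsN^{-1/d}.
\]
\end{lem}

The second is Zador's Theorem for a field of quadratic forms (see \cite{LZZ,BP}). Let $A$ be a bounded continuous map from $\R^d$ to the symmetric matrices, with $A\ge cI_d$ for some $c>0$. Set
\begin{align*}
Q(f,A)&=J_d\Big(\int f^{\frac d{d+2}}\,(\det A)^{\frac1{d+2}}\Big)^{1+\frac2d},\\
\bar Q(f,A)&=J_d\Big(\int f^{\frac d{d+2}}\Big)^{\frac2d}\int f^{\frac d{d+2}}\,\frac{\Tr A}{d}.
\end{align*}
By Jensen's inequality and the arithmetic-geometric mean inequality, $Q\le\bar Q$. Equality holds if and only if $A$ is a constant multiple of $I_d$ almost everywhere on $\{f>0\}$.

\begin{lem}\label{Lzad}
Let $(Y_n)$ be bounded in $L^4$, with laws converging in total variation to $f(y)dy$. Let $N=N(n)\to\infty$.

\noindent$(a)$ If $Y_n'$ takes at most $N$ values, then
\[
\lim_{K\to\infty}\liminf_n\,\E\big[K\wedge N^{2/d}|Y_n-Y'_n|^2_{A(Y_n)}\big]\ge Q(f,A).
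\]
$(b)$ For every $\delta>0$, there are Borel maps $\pi_n$ with at most $N$ values such that the errors $\xi_n=Y_n-\E(Y_n\,|\,\pi_n(Y_n))$ satisfy
\[
\limsup_nN^{2/d}\,\E|\xi_n|^2_{A(Y_n)}\le Q(f,A)+\delta,\qquad\limsup_nN^{1/d}\|\xi_n\|_3\le K .
\]
Here $K<\infty$ depends only on $\delta$, $f$, $A$ and a bound for $\sup_n\|Y_n\|_4$.

\noindent$(c)$ If $\widehat Y_n$ is a quadratic optimal quantization of $Y_n$ at level $N$, then
\[
\lim_nN^{2/d}\,\E|Y_n-\widehat Y_n|^2_{A(Y_n)}=\bar Q(f,A).
\]
\end{lem}

\section{Recursive quantization of the Euler process}\label{S3}

\subsection{The algorithm}

We compare RMQ with all the procedures that read the Brownian increments one at a time and retain a finite amount of information.

\begin{defn}
A {\em recursive scheme} is a sequence of states $S_k=F_k(S_{k-1},Z_k)$, where $S_0$ is constant and the maps $F_k$ are measurable. It has {\em sizes} $(N_k)$ if each $S_k$ takes at most $N_k$ values. We attach to it the variables $\hX_0=x_0$ and
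\[
\tX_k={\cal E}_{k-1}(\hX_{k-1},Z_k),\qquad\hX_k=\E(\tX_k\,|\,S_k),\qquad\xi_k=\tX_k-\hX_k,\qquad\varepsilon_k=\bX_k-\hX_k,
\]
and the quantities
\[
D_k=\sum_{\ell=1}^k\|\xi_\ell\|_2^2,\qquad V_k=\big\|\bX_k-\E(\bX_k\,|\,S_k)\big\|_2^2 .
\]
The infimum of $V_k$ over all recursive schemes with sizes $N_1,\dots,N_k$ is denoted by $V_k^*$.
\end{defn}

By stationarity, RMQ is the recursive scheme with $S_k={\rm Proj}_{\Gamma_k}(\tX_k)$, and the two definitions of $\hX_k$ agree. The Euler scheme is the recursive scheme with $S_k=\tX_k$, for which $\xi_k=0$.

Every function of $S_k$ approximates $\bX_k$ with a mean square error at least $V_k^*$. By conditioning, this remains true for schemes that also use a random element independent of $(Z_k)$. This covers dual quantization, and schemes that observe the Brownian bridges between the grid times.

\subsection{The error analysis}

\begin{thm}\label{T1}
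Assume \eqref{H} and let $p\in[2,d+2)$. For all $n$, all sizes and all $k\le n$, RMQ satisfies
\[
\Big\|\max_{j\le k}|\bX_j-\hX_j|\Big\|_p\le C\Big(\sum_{\ell=1}^kt_\ell\,N_\ell^{-2/d}\Big)^{1/2}.
\]
\end{thm}

To describe the exact order, we set
\[
I_\ell=\big[t_\ell(1-N_\ell^{-2/d}),\,t_\ell\big],\qquad U_k=\Leb(I_1\cup\dots\cup I_k).
\]

\begin{thm}\label{T2}
Assume \eqref{H}.

\noindent$(a)$ If the sequence $N_1,\dots,N_k$ is monotone, RMQ satisfies
\[
\E\max_{j\le k}|\bX_j-\hX_j|^2\le CU_k .
\]
For an arbitrary sequence, the same bound $CU_k$ is achieved by RMQ run with suitable sizes $N'_\ell\le N_\ell$. In particular, $V_k^*\le CU_k$.

\noindent$(b)$ Assume moreover that, for some $\lambda>0$,
\begin{equation}\label{E}
a(t,x_0)\ge2\lambda I_d\quad\mbox{for all }t\in[0,T].\tag{E}
\end{equation}
Then there is $n_0$ such that $V_k^*\ge cU_k$ for all $n\ge n_0$, all sizes and all $k\le n$.
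\end{thm}

For the exact constant we use the following assumption.
\begin{itemize}
\item[(S)] The coefficients are differentiable in $x$, and $b,\sigma,\nabla_xb,\nabla_x\sigma$ are continuous on $[0,T]\times\R^d$. For almost every $t$, the matrix $a(t,X_t)$ is almost surely invertible.
\end{itemize}
Let $X^{t,x}$ be the diffusion started from $x$ at time $t$, let $\nabla X^{t,x}$ be its tangent process, and set
\[
A_t(x)=\E\big[(\nabla X^{t,x}_T)^\star\,\nabla X^{t,x}_T\big].
\]
Under \eqref{H} and (S), this matrix is continuous in $(t,x)$. It\^o's formula and Gronwall's lemma give $cI_d\le A_t(x)\le CI_d$.

\begin{thm}\label{T3}
Assume \eqref{H} and {\rm(S)}. Then $X_t$ has a density $f_t$ for almost every $t$. Let $\varphi:[0,T]\to(0,\infty)$ be continuous and let $N_k=\lceil\varphi(t_k)N\rceil$, where $N=N(n)$ satisfies $nN^{-2/d}\to0$. Then RMQ satisfies
\begin{equation}\label{lim1}
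\lim_{n\to\infty}\frac{N^{2/d}}n\,\E|\bX_n-\hX_n|^2=\frac1T\int_0^T\bar Q(f_t,A_t)\,\varphi(t)^{-2/d}\,dt ,
\end{equation}
while the least error among all recursive schemes satisfies
\begin{equation}\label{lim2}
\lim_{n\to\infty}\frac{N^{2/d}}n\,V_n^*=\frac1T\int_0^TQ(f_t,A_t)\,\varphi(t)^{-2/d}\,dt .
\end{equation}
\end{thm}

\begin{rem}
$(a)$ For non-decreasing sizes, the left endpoints of the $I_\ell$ are non-decreasing, so that $U_k=\sum_{\ell\le k}\min(\Delta,t_\ell N_\ell^{-2/d})$. For equal sizes, under \eqref{E} and for $n\ge n_0$, RMQ therefore satisfies
\[
c\,t_k\min(1,kN^{-2/d})\le\E|\bX_k-\hX_k|^2\le C\,t_k\min(1,kN^{-2/d}).
\]
As $n\to\infty$, the terminal error vanishes if and only if $N/n^{d/2}\to\infty$. Hence Theorem~\ref{T3} covers the whole regime of convergence.

\noindent$(b)$ Some non-degeneracy is needed for the lower bound, since the exponent changes if the process stays in an affine subspace. Both \eqref{E} and (S) hold in the Black--Scholes and pseudo-CEV models considered in \cite{PS}.

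\noindent$(c)$ The limits \eqref{lim1} and \eqref{lim2} coincide for Brownian motion in any dimension and for the scalar Black--Scholes model. In these cases RMQ is asymptotically optimal, constant included.

\noindent$(d)$ We do not know whether the reduction of the sizes in Theorem~\ref{T2}$(a)$ is necessary for oscillating sequences.
\end{rem}

The proofs start from a moment bound, which is a variant of the one in \cite{PS}, and from a comparison between local and global errors.

\begin{lem}\label{Lmom}
For every recursive scheme and every $r\ge2$, $\ \|\hX_k-x_0\|_r\le\|\tX_k-x_0\|_r\le C\sqrt{t_k}$.
\end{lem}

\begin{proof}[{\bf Proof.}]
The first inequality is Jensen's. If $\E(Y'\,|\,Y)=0$, then $\|Y+Y'\|_r^2\le\|Y\|_r^2+(r-1)\|Y'\|_r^2$. Indeed, $\theta\mapsto\|Y+\theta Y'\|_r^2$ has derivative zero at $0$ and second derivative at most $2(r-1)\|Y'\|_r^2$ (see \cite{Pin}). With $u_k=\|\hX_k-x_0\|_r$, the linear growth of the coefficients gives
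\[
\|\tX_{k+1}-x_0\|_r^2\le\big(u_k+C\Delta(1+u_k)\big)^2+C\Delta(1+u_k)^2\le(1+C\Delta)u_k^2+C\Delta .
\]
Since $u_0=0$, the claim follows by induction.
\end{proof}

\begin{prop}\label{Pcomp}
Consider any recursive scheme.

\noindent$(a)$ The $\xi_k$ are orthogonal in $L^2$, and for every $p\ge2$,
\[
\Big\|\max_{j\le k}|\varepsilon_j|\Big\|_p^2\le C\sum_{\ell=1}^k\|\xi_\ell\|_p^2 .
\]
$(b)$ If $\Delta[b]_{\rm Lip}\le1/2$, then $D_k\le CV_k$.
\end{prop}

\begin{proof}[{\bf Proof.}]
$(a)$ The $\sigma$-fields
\[
{\cal G}_k=\sigma(S_k,Z_{k+1},\dots,Z_n)
\]
decrease with $k$, and $\xi_k$ is ${\cal G}_{k-1}$-measurable. The pair $(\xi_k,S_k)$ is independent of $(Z_{k+1},\dots,Z_n)$, so
\begin{equation}\label{rev}
\E(\xi_k\,|\,{\cal G}_k)=\E(\xi_k\,|\,S_k)=0 .
\end{equation}
Thus $\xi_k,\xi_{k-1},\dots,\xi_1$ is a sequence of martingale increments. Put $M_j=\xi_1+\dots+\xi_j$. Since $|M_j|\le|M_k|+|M_k-M_j|$, the Burkholder--Davis--Gundy and Minkowski inequalities give
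\[
\Big\|\max_{j\le k}|M_j|\Big\|_p^2\le C\sum_{\ell\le k}\|\xi_\ell\|_p^2 .
\]
Now $\varepsilon_k=M_k+\Lambda_k$, where
\[
\Lambda_k=\sum_{j<k}\Big(\Delta\big(b_j(\bX_j)-b_j(\hX_j)\big)+\sqrt\Delta\big(\sigma_j(\bX_j)-\sigma_j(\hX_j)\big)Z_{j+1}\Big).
\]
The same inequalities, applied in the forward filtration, give
\begin{equation}\label{Lam}
\Big\|\max_{j\le k}|\Lambda_j|\Big\|_p^2\le C\Delta\sum_{j<k}\|\varepsilon_j\|_p^2 .
\end{equation}
The discrete Gronwall lemma concludes.

\smallskip
\noindent$(b)$ By orthogonality and \eqref{Lam}, $D_k=\|M_k\|_2^2\le C\max_{j\le k}\|\varepsilon_j\|_2^2$. Set $m_j=\E(\varepsilon_j\,|\,S_j)$, so that $\|\varepsilon_j\|_2^2=V_j+\|m_j\|_2^2$. We have $\E(\varepsilon_j\,|\,S_j,Z_{j+1})=m_j$ and $\E(\xi_{j+1}\,|\,S_{j+1})=0$. Hence $m_{j+1}=\E(m_j+\Lambda_{j+1}-\Lambda_j\,|\,S_{j+1})$, and
\[
\|m_{j+1}\|_2^2\le\|m_j+\Lambda_{j+1}-\Lambda_j\|_2^2\le(1+\Delta)\|m_j\|_2^2+C\Delta\|\varepsilon_j\|_2^2\le(1+C\Delta)\|m_j\|_2^2+C\Delta V_j .
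\]
It follows that $D_k\le C\max_{j\le k}V_j$.

Finally, let $X'$, $X''$ be conditionally independent copies of $\bX_j$ given $S_j$, with $(S_j,X',X'')$ independent of $Z_{j+1}$. Since $S_{j+1}$ is a function of $(S_j,Z_{j+1})$,
\begin{align*}
V_{j+1}&\ge\big\|\bX_{j+1}-\E(\bX_{j+1}\,|\,S_j,Z_{j+1})\big\|_2^2=\tfrac12\,\E\big|{\cal E}_j(X',Z_{j+1})-{\cal E}_j(X'',Z_{j+1})\big|^2\\
&\ge\tfrac12\,\E\big|X'-X''+\Delta(b_j(X')-b_j(X''))\big|^2\ge(1-\Delta[b]_{\rm Lip})^2\,V_j .
\end{align*}
Therefore $\max_{j\le k}V_j\le CV_k$.
\end{proof}

\begin{proof}[{\bf Proof} (of Theorem~\ref{T1})]
Choose $r$ so large that $p<r(d+2)/(r+d)$. Lemmas~\ref{Lmis} and~\ref{Lmom} show that RMQ satisfies
\begin{equation}\label{loc}
\|\xi_\ell\|_p\le C\sqrt{t_\ell}\,N_\ell^{-1/d}.
\end{equation}
It remains to apply Proposition~\ref{Pcomp}$(a)$.
\end{proof}

\medskip
\noindent{\sc Practitioner's corner.} $(a)$ {\em Size of the grids.} Suppose that the quantization error must be $O(n^{-1/2})$, the usual strong order of the Euler scheme. The bound \eqref{old} asks for about $n^{3d/2}$ points per grid. By Theorem~\ref{T1}, about $n^d$ points suffice. Under \eqref{E}, this many are necessary.

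\smallskip
\noindent$(b)$ {\em Optimal dispatching.} A total budget of about $nN$ points corresponds to $\frac1T\int_0^T\varphi=1$. By H\"older's inequality, the infimum of \eqref{lim1} under this constraint is
\[
\Big(\frac1T\int_0^T\bar Q(f_t,A_t)^{\frac d{d+2}}\,dt\Big)^{1+\frac2d}.
\]
It is approached by profiles close to a multiple of $\bar Q(f_t,A_t)^{d/(d+2)}$.

\smallskip
\noindent$(c)$ {\em Brownian motion.} Let $d=T=1$ and $X=W$. Since $J_1=1/12$, we have $\bar Q(f_t,A_t)=\sqrt3\,\pi t/2$. With equal sizes,
\[
\E|W_1-\hX_n|^2\sim\frac{\sqrt3\,\pi}4\,\frac n{N^2}.
\]
Optimal dispatching, with profile proportional to $t^{1/3}$, only gains a factor $27/32$. The Brownian experiments of \cite{PS} measure the distance from $W_1$ to the last grid, which is a different and smaller quantity.

\section{The exact order of the error}\label{S4}

\subsection{The upper bound}

\begin{proof}[{\bf Proof} (of Theorem~\ref{T2}$(a)$)]
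For RMQ and $\ell\ge2$, we have $e_{N_{\ell-1},2}(\tX_\ell)^2\le\|\tX_\ell-\hX_{\ell-1}\|_2^2\le C\Delta$. If $N_\ell<N_{\ell-1}$, we sum the first bound of Lemma~\ref{Lmis} over the intermediate levels. In all cases,
\[
\|\xi_\ell\|_2^2\le C\Delta+Ct_\ell\big(N_\ell^{-2/d}-N_{\ell-1}^{-2/d}\big)_+ .
\]
Let ${\cal J}$ be a connected component of $I_1\cup\dots\cup I_k$, and let $t_i,\dots,t_j$ be the positive grid times in ${\cal J}$. The intervals $I_i,\dots,I_j$ are contained in ${\cal J}$. If $N_i,\dots,N_j$ is monotone, the last display and \eqref{loc} give
\begin{equation}\label{comp}
\sum_{\ell=i}^j\|\xi_\ell\|_2^2\le C\big(t_iN_i^{-2/d}+(t_j-t_i)+t_jN_j^{-2/d}\big)\le C\,\Leb({\cal J}).
\end{equation}
In the general case, run RMQ with $N'_\ell=\min(N_i,\dots,N_j)$ for $i\le\ell\le j$. If this minimum is $N_s$, the first step costs at most $Ct_iN_s^{-2/d}\le C\,\Leb(I_s)$, and each of the others at most $C\Delta$. The sum in \eqref{comp} is again at most $C\,\Leb({\cal J})$.

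Summing over the components gives $D_k\le CU_k$, and Proposition~\ref{Pcomp}$(a)$ concludes.
\end{proof}

\subsection{The marginal laws of a recursive scheme}

Given a recursive scheme, define for $t\in(t_j,t_{j+1}]$
\[
Y_t=\hX_j+(t-t_j)b_j(\hX_j)+\sigma_j(\hX_j)(W_t-W_{t_j}),
\]
so that $Y_{t_k}=\tX_k$. Let $\mu_t$ be the law of $Y_t$, and let $\hat f_t$ be the density of its absolutely continuous part. We also write $D(s,t)=\sum_{s<t_i<t}\|\xi_i\|_2^2$.

Fix a time window $[t_m,t'']$ and an open ball $B$. Let $2B$ be the concentric ball of twice the radius. In this subsection we assume that, for some $\lambda>0$,
\begin{equation}\label{ell}
a(\underline u,y)\ge\lambda I_d\qquad\mbox{for }u\in[t_m,t''],\ y\in2B .
\end{equation}
Constants denoted by $C_B$ may also depend on $B$ and $\lambda$, but not on the window. For $y\in B$ and $t_m\le s<t\le t''$, set
\[
\Sigma(s,t,y)=\int_s^ta(\underline u,y)\,du,\qquad G_t(y)=\E\,g_{\Sigma(t_m,t,y)}(y-\hX_m).
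\]
The function $G_t$ is a regular approximation of $\mu_t$ that ignores all quantizations after time $t_m$. Their effect is a singular integral, which is controlled by the following lemma, proved in the appendix.

\begin{lem}\label{Lcz}
Let $\nu_i$, for $t_m<t_i<t''$, be finite signed measures on $\R^d$, and let $\partial^2$ be a second order partial derivative. Set
\[
H_t(y)=\sum_{t_m<t_i<t}\int(\partial^2g_{\Sigma(t_i,t,y)})(y-x)\,\nu_i(dx).
\]
Then, for every $\alpha>0$,
\[
\Leb\big\{(t,y)\in(t_m,t'']\times B:\ |H_t(y)|>\alpha\big\}\le\frac{C_B}\alpha\sum_i|\nu_i|(\R^d).
\]
\end{lem}

\begin{prop}\label{Pkey}
Assume \eqref{H} and \eqref{ell}.

\noindent$(a)$ For $t\in(t_m,t'']$, we have $\mu_t=(G_t-H_t)\,dy+R_t$ on $B$, where $R_t$ is a signed measure with $|R_t|(B)\le C_B\sqrt{t-t_m}$, and
\[
\Leb\big\{(t,y)\in(t_m,t'']\times B:\ |H_t(y)|>\alpha\big\}\le C_B\,\alpha^{-1}D(t_m,t'')\qquad\mbox{for all }\alpha>0.
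\]
For the Euler scheme, $H_t=0$ for every $t$.

\noindent$(b)$ Let $B'\subset B$ be a ball, $t'\in(t_m,t'')$ and $\delta>0$. Then
\[
\int_{B'}(G_t-\hat f_t)_+\,dy\le C_B\sqrt{t-t_m}+\delta
\]
for all $t\in(t',t'']$ outside a set of measure at most $C_B\,\delta^{-2}\,\Leb(B')\,(t'-t_m)^{-d/2}D(t_m,t'')$.
\end{prop}

\begin{proof}[{\bf Proof.}]
$(a)$ Let $t\in(t_j,t_{j+1}]$ and $\Phi_i(x,y)=g_{\Sigma(t_i,t,y)}(y-x)$ for $m\le i\le j$. By telescoping, the decomposition holds with
\begin{align*}
H_t(y)&=\sum_{i=m+1}^j\E\big[\Phi_i(\tX_i,y)-\Phi_i(\hX_i,y)\big],\\
R_t(dy)&=\sum_{i=m}^{j-1}\E\big[\Phi_{i+1}(\tX_{i+1},y)-\Phi_i(\hX_i,y)\big]dy+\Big(\mu_t(dy)-\E\,\Phi_j(\hX_j,y)\,dy\Big).
\end{align*}
Expand $\Phi_i(\cdot,y)$ around $\hX_i$. The first order term has mean zero by \eqref{rev}, so
\[
H_t(y)=\sum_{t_m<t_i<t}\E\int_0^1(1-\theta)\,\xi_i^\star\,(\nabla^2g_{\Sigma(t_i,t,y)})(y-\hX_i-\theta\xi_i)\,\xi_i\,d\theta .
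\]
This is a sum of $d^2$ functions of the type considered in Lemma~\ref{Lcz}. The corresponding measures do not depend on $(t,y)$ and satisfy $|\nu_i|(\R^d)\le\|\xi_i\|_2^2$. The bound on $H$ follows.

Now consider the term of index $i\in\{m,\dots,j\}$ in $R_t$, conditionally on $\hX_i=x$. Put $w=t-t_i$ and $\tau=\min(\Delta,w)$. We claim that its total variation on $B$ is at most
\begin{equation}\label{one}
C_B(1+|x|)^{C}\,\tau/\sqrt w .
\end{equation}

Suppose first that $x\in2B$ or $w\ge2\tau$. The term then has density $\gamma(1)-\gamma(0)$, where
\[
\gamma(\theta)=g_{\Sigma_\theta}(z_\theta),\qquad\Sigma_\theta=\Sigma(t_i,t,y)+\theta\tau\big(a_i(x)-a_i(y)\big),\qquad z_\theta=y-x-\theta\tau b_i(x).
\]
We have $\frac\lambda2wI_d\le\Sigma_\theta\le C_B(1+|x|)^2wI_d$ for $\theta\in[0,1]$. Hence, for $l=1,2$,
\[
|\nabla^lg_{\Sigma_\theta}(z)|\le C_B\,w^{-\frac{d+l}2}\exp\Big(-\frac{|z|^2}{C_B(1+|x|)^2w}\Big).
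\]
Moreover,
\[
\gamma'(\theta)=\frac\tau2\Tr\big[(a_i(x)-a_i(y))\nabla^2g_{\Sigma_\theta}(z_\theta)\big]-\tau\,b_i(x)\cdot\nabla g_{\Sigma_\theta}(z_\theta),
\]
and $\|a_i(x)-a_i(y)\|\le C_B(1+|x|)|x-y|\le C_B(1+|x|)^2(|z_\theta|+\tau)$. Integration in $y$ and $\theta$ yields \eqref{one}.

Suppose next that $x\notin2B$ and $w<2\tau$. The term is a difference of two positive measures. Since $g_{\Sigma(s,t,y)}\le C_B\,g_{C_B(t-s)I_d}$ for $y\in B$, each of them is dominated on $B$ by $C_B$ times the law of a random vector whose mean distance to $x$ is at most $C_B(1+|x|)\sqrt w$. The distance from $x$ to $B$ is at least the radius of $B$, so Markov's inequality bounds both masses by $C_B(1+|x|)\sqrt w$. This gives \eqref{one}, because $\sqrt w\le2\tau/\sqrt w$.

The sum of $\tau/\sqrt w$ over $i$ is at most $\int_{t_m}^t(t-s)^{-1/2}ds$. The bound on $R_t$ now follows from Lemma~\ref{Lmom}.

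\smallskip
\noindent$(b)$ Let $r_t$ be the density of the absolutely continuous part of $R_t$. Since $\hat f_t\ge0$, we have on $B$
\[
(G_t-\hat f_t)_+\le|r_t|+\alpha+G_t\,\mathbf 1_{\{|H_t|>\alpha\}} .
\]
Take $\alpha=\delta/(2\,\Leb(B'))$ and note that $G_t\le C_B(t'-t_m)^{-d/2}$. By $(a)$ and Markov's inequality in $t$, the integral of the last term over $B'$ exceeds $\delta/2$ only on a set of times of the announced measure.
\end{proof}

\subsection{The lower bound}

\begin{proof}[{\bf Proof} (of Theorem~\ref{T2}$(b)$)]
Fix $k$ and a recursive scheme with sizes $N_1,\dots,N_k$. By Proposition~\ref{Pcomp}$(b)$, it suffices to show that $U_k\le CD_k$. Since $U_k\le T$, we may assume that $D_k$ is smaller than any prescribed constant.

Extend the coefficients to $[0,4T]$ by their values at time $T$. Continue the scheme without quantization after time $t_k$: $S_i=\tX_i$ and $\xi_i=0$ for $i>k$. The preceding results apply on this longer interval. By \eqref{H} and \eqref{E}, there is $r_0>0$ such that \eqref{ell} holds on every window, with $B=B(x_0,2r_0)$.

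\smallskip
\noindent{\sc Step 1} ({\em some mass stays near $x_0$}). Let $w(x)=r_0^2-|x-x_0|^2$ and $\psi=w_+^4$, a $C^3$ function with compact support. On $\{w>0\}$,
\[
b_i\cdot\nabla\psi+\tfrac12\Tr(a_i\nabla^2\psi)\ge w^2\big(24\lambda(r_0^2-w)-Cw\big)\ge-C'\psi .
\]
Taylor's formula, Lemma~\ref{Lmom} and \eqref{rev} give
\[
\E\,\psi(\tX_{i+1})\ge(1-C\Delta)\,\E\,\psi(\hX_i)-C\Delta^{3/2},\qquad\E\,\psi(\hX_i)\ge\E\,\psi(\tX_i)-C\|\xi_i\|_2^2 .
\]
For large $n$, we deduce that $\E\,\psi(\hX_m)\ge c-C\sqrt\Delta-CD_k$ whenever $t_m\le2T$. If $n_0$ is large and $D_k$ is small, it follows that $\PP(|\hX_m-x_0|\le r_0)\ge2c_0$ for a constant $c_0>0$. By Lemma~\ref{Lmom} and Chebyshev's inequality, there is a constant $R$ such that
\begin{equation}\label{mass}
\PP(|\hX_m-x_0|\le r_u)\ge c_0\quad\mbox{for }t_m\le u\le2T,\ u>0,\qquad\mbox{where }r_u=\min(r_0,R\sqrt u).
\end{equation}

\smallskip
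\noindent{\sc Step 2} ({\em at most times, $Y_t$ is hard to quantize}). We show that there is a set ${\cal N}_1$ with $\Leb({\cal N}_1)\le CD_k$ such that, for every $t\in(\Delta,2T]\setminus{\cal N}_1$,
\begin{equation}\label{hard}
e_{N,2}(Y_t)^2\ge c\,t\,N^{-2/d}\qquad\mbox{for all }N\ge1 .
\end{equation}
Let $\theta\in(0,1/2)$. Cover $(\Delta,2T]$ by the blocks $(u,(1+\theta)u]$, where $u=\Delta(1+\theta)^i\le2T$ and $i\ge0$. Given a block, let $t_m$ be the last grid time not exceeding $(1-\theta)u$, and let $B'=B(x_0,2r_u)$. For $t$ in the block,
\[
\theta u\le t-t_m\le\min(2u,\,4\theta T+\Delta).
\]
For $y\in B$ we have $g_{\Sigma(t_m,t,y)}\ge c\,g_{\lambda(t-t_m)I_d}$. Also $r_u\ge c\sqrt u$. Hence \eqref{mass} gives $\int_{B'}G_t\ge4c_1$, where $c_1>0$ does not depend on $\theta$.

We now fix $\theta$, and increase $n_0$, so that $C_B\sqrt{4\theta T+\Delta}\le c_1$. Apply Proposition~\ref{Pkey}$(b)$ with $t'=u$, $t''=(1+\theta)u$ and $\delta=c_1$. Since $\Leb(B')(\theta u)^{-d/2}\le C$, we obtain
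\begin{equation}\label{overlap}
\int_{B'}\min(G_t,\hat f_t)\,dy\ge2c_1
\end{equation}
for all $t$ in the block, except on a set of measure at most $C\,D\big((1-\theta)u,(1+\theta)u\big)$. The intervals $((1-\theta)u,(1+\theta)u)$ have bounded overlap, so the union ${\cal N}_1$ of these exceptional sets has measure at most $CD_k$.

Let $t$ satisfy \eqref{overlap} and let $\Gamma$ have at most $N$ points. Since $G_t\le Ct^{-d/2}$, the $\eta$-neighborhood of $\Gamma$ contributes at most $CN\eta^dt^{-d/2}$ to \eqref{overlap}. This is at most $c_1$ for $\eta=c\sqrt t\,N^{-1/d}$ with $c$ small. Therefore $\PP(\dist(Y_t,\Gamma)\ge\eta)\ge c_1$, which proves \eqref{hard}.

\smallskip
\noindent{\sc Step 3} ({\em just after $t_\ell$, $Y_t$ is easy to quantize}). Let ${\cal N}_2$ be the set of $t$ such that $D(s,t)>t-s$ for some $s<t$. The Hardy--Littlewood maximal inequality, applied to the measure $\sum_i\|\xi_i\|_2^2\,\delta_{t_i}$, gives $\Leb({\cal N}_2)\le CD_k$.

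Let $\ell\le k$ and $t\in(t_\ell,2T]\setminus{\cal N}_2$. The difference $Y_t-\hX_\ell$ is the sum of a drift term, a stochastic integral over $[t_\ell,t]$, and $-\sum_{t_\ell<t_i<t}\xi_i$. The $\xi_i$ are orthogonal and $\hX_\ell$ takes at most $N_\ell$ values, so
\[
e_{N_\ell,2}(Y_t)^2\le\|Y_t-\hX_\ell\|_2^2\le C(t-t_\ell)+2D(t_\ell,t)\le C(t-t_\ell).
\]
Comparing with \eqref{hard}, we find a constant $\kappa\in(0,1]$ such that
\[
I'_\ell:=\big(t_\ell,\ t_\ell+\kappa\,\Leb(I_\ell)\big)\subset{\cal N}_1\cup{\cal N}_2\qquad\mbox{for all }\ell\le k .
\]
By Vitali's covering lemma, the intervals $I_\ell\cup I'_\ell$ have a disjoint subfamily of total length at least $U_k/3$. Consequently,
\[
U_k\le3(1+\kappa^{-1})\,\Leb({\cal N}_1\cup{\cal N}_2)\le CD_k .\qedhere
\]
\end{proof}

\section{The asymptotic constants}\label{S5}

In this section the assumptions of Theorem~\ref{T3} are in force. We set
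\[
h=N^{-1/d},\qquad\rho=\sqrt n\,h\to0,\qquad j(t)=\lceil t/\Delta\rceil .
\]
A sequence of recursive schemes, indexed by $n$, is called {\em admissible} if $D_n=O(\rho^2)$. By Proposition~\ref{Pcomp}$(a)$, such a sequence satisfies $\|\max_k|\varepsilon_k|\|_2=O(\rho)$. The Euler scheme converges to $X$ in $L^2$, uniformly in time, so the same is true of $\hX$ and $\tX$.

\subsection{Convergence of the marginals in total variation}

\begin{lem}\label{Ltv}
For almost every $t$, $X_t$ has a density $f_t$. For every admissible sequence,
\[
\int_0^T\big\|{\cal L}(\tX_{j(t)})-f_t\,dy\big\|_{TV}\,dt\longrightarrow0 .
\]
\end{lem}

\begin{proof}[{\bf Proof.}]
Let $[s_0,s_1]\subset(0,T)$ and let $B$ be a ball such that $a$ is invertible on $[s_0,s_1]\times\overline{2B}$. Fix $s\in[s_0,s_1)$ and take $t_m=\underline s$. Then \eqref{ell} holds on $[t_m,s_1]$ for large $n$, with $\lambda$ independent of $s$. For $t\in(s,s_1]$, the function $G_t$ converges boundedly on $B$ to
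\[
G_{s,t}(y)=\E\,g_{\int_s^ta(u,y)du}(y-X_s).
\]
Apply Proposition~\ref{Pkey}$(a)$ to the Euler scheme and let $n\to\infty$. By lower semicontinuity of the total variation on the open set $B$,
\begin{equation}\label{true}
\big|{\cal L}(X_t)-G_{s,t}\,dy\big|(B)\le C_B\sqrt{t-s}.
\end{equation}
Letting $s\uparrow t$ shows that ${\cal L}(X_t)$ has no singular part in $B$. By (S), countably many such cylinders $(s_0,s_1)\times B$ carry the measure $dt\,\PP(X_t\in dy)$. This proves the existence of $f_t$.

For an admissible sequence, $D_n\to0$. Proposition~\ref{Pkey}$(b)$, with $\delta$ and $t'-s$ arbitrarily small, and \eqref{true} then give
\[
\limsup_n\int_s^{t''}\!\!\int_B(f_t-\hat f_t)_+\,dy\,dt\le C_B(t''-s)^{3/2},\qquad s_0\le s<t''\le s_1 .
\]
By subdividing $[s_0,s_1]$, we see that the integral over the whole cylinder tends to $0$. Since $(f_t-\hat f_t)_+\le f_t$, the same holds over $[0,T]\times\R^d$. As $\mu_t$ and $f_t\,dy$ are probability measures, this means that
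\begin{equation}\label{tvc}
\int_0^T\|\mu_t-f_t\,dy\|_{TV}\,dt\to0 .
\end{equation}

It remains to pass to the grid times. Let $\delta\in(0,1/2)$ and $t^\delta=t_{j(t)}-\delta(t_{j(t)}-t)$. The image of the Lebesgue measure under $t\mapsto t^\delta$ is at most $\delta^{-1}\Leb$, and $|t^\delta-t|\le\Delta$. Continuous maps are dense in $L^1([0,T];L^1(\R^d))$, so $\int_0^T\|f_{t^\delta}-f_t\|_{L^1}dt\to0$. Together with \eqref{tvc}, this gives $\int_0^T\|\mu_{t^\delta}-f_t\,dy\|_{TV}\,dt\to0$.

Put $i=j(t)-1$. Given $\hX_i=x$, the laws of $Y_{t^\delta}$ and $\tX_{j(t)}$ are of the form ${\cal N}(x+\tau b_i(x);\tau a_i(x))$, with $\tau\in[(1-\delta)\Delta,\Delta]$. Hence
\[
\big\|\mu_{t^\delta}-{\cal L}(\tX_{j(t)})\big\|_{TV}\le C\delta+C\,\E\Big[1\wedge\sqrt\Delta\,\big|a_i^{-1/2}b_i\big|(\hX_i)\Big],
\]
where the bracket is read as $1$ if $a_i(\hX_i)$ is singular. By (S), the expectation tends to $0$ for almost every $t$. We conclude by letting $n\to\infty$ and then $\delta\to0$.
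\end{proof}

\subsection{Linearization of the error}

Set
\[
P_k=\nabla_x{\cal E}_{k-1}(\hX_{k-1},Z_k),\qquad\Pi_j=P_n\cdots P_{j+1},\qquad A^n_j=\E(\Pi_j^\star\Pi_j\,|\,{\cal F}_{t_j}),
\]
with $\Pi_n=I_d$. The derivatives of the coefficients are bounded, so $\E(\|\Pi_j\|^p\,|\,{\cal F}_{t_j})\le C$ for every $p$. Because we linearize along $\hX$, the matrix $\Pi_j$ is ${\cal G}_j$-measurable and $A^n_j$ is a function of $S_j$. By \eqref{rev}, the vectors $\Pi_j\xi_j$ are again reverse martingale increments. Their sum $\zeta_n=\sum_{j=1}^n\Pi_j\xi_j$ therefore satisfies
\begin{equation}\label{zeta}
\E|\zeta_n|^2=\sum_{j=1}^n\E|\xi_j|^2_{A_j^n},\qquad\|\zeta_n\|_p^2\le C\sum_{j=1}^n\|\xi_j\|_p^2\quad(p\ge2).
\end{equation}

\begin{lem}\label{Llin}
Consider an admissible sequence.

\noindent$(a)$ The variables $(\varepsilon_n-\zeta_n)/\rho$ are bounded in $L^2$ and tend to $0$ in probability.

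\noindent$(b)$ For every $t\in(0,T]$, the bounded matrices $A^n_{j(t)}-A_t(\tX_{j(t)})$ tend to $0$ in probability.

\noindent$(c)$ If $\max_j\|\xi_j\|_p=O(h)$ for some $p>2$, then
\[
\rho^{-2}\,\E|\varepsilon_n|^2=\frac1T\int_0^Th^{-2}\,\E|\xi_{j(t)}|^2_{A_t(\tX_{j(t)})}\,dt+o(1).
\]
\end{lem}

\begin{proof}[{\bf Proof.}]
$(a)$ The $L^2$ bound follows from Proposition~\ref{Pcomp}$(a)$ and \eqref{zeta}. The vector $\zeta_n$ is the last term of the recursion $\zeta_0=0$, $\zeta_k=P_k\zeta_{k-1}+\xi_k$. Let
\[
\omega_k=\big|b_k(\bX_k)-b_k(\hX_k)-\nabla b_k(\hX_k)\varepsilon_k\big|+\big\|\sigma_k(\bX_k)-\sigma_k(\hX_k)-\nabla\sigma_k(\hX_k)\varepsilon_k\big\| .
\]
The local errors cancel in $\varepsilon_k-\zeta_k$, and we obtain
\[
\E\big(|\varepsilon_{k+1}-\zeta_{k+1}|^2\,\big|\,{\cal F}_{t_k}\big)\le(1+C\Delta)|\varepsilon_k-\zeta_k|^2+C\Delta\,\omega_k^2 .
\]
Both $\max_k|\varepsilon_k|/\rho$ and $\max_k|\bX_k|$ are bounded in $L^2$, and the derivatives of the coefficients are uniformly continuous on compact sets. Thus $\max_k\omega_k/\rho\to0$ in probability. Given $\delta>0$, let $\tau$ be the first $k$ with $\omega_k>\delta\rho$. Gronwall's lemma gives $\E|\varepsilon_{n\wedge\tau}-\zeta_{n\wedge\tau}|^2\le C\delta^2\rho^2$, while $\PP(\tau<n)\to0$. This proves $(a)$.

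\smallskip
\noindent$(b)$ Write $j=j(t)$, and let $\Pi$ be $\nabla X_T^{t_j,x}$ evaluated at $x=X_{t_j}$. This matrix is the terminal value of the solution of a linear equation with coefficients $\nabla_xb(s,X_s)$ and $\nabla_x\sigma(s,X_s)$. The matrix $\Pi_j$ is given by the Euler scheme of the same equation, with the coefficients evaluated at $(t_i,\hX_i)$ for $s\in[t_i,t_{i+1})$. The differences between these coefficients are bounded and tend to $0$ in probability. By Gronwall's lemma, $\|\Pi_j-\Pi\|_2\to0$. The Markov property gives $\E(\Pi^\star\Pi\,|\,{\cal F}_{t_j})=A_{t_j}(X_{t_j})$, and $(b)$ follows from the continuity of $A$.

\smallskip
\noindent$(c)$ Now $\varepsilon_n/\rho$ and $\zeta_n/\rho$ are bounded in $L^p$, so the convergence in $(a)$ holds in $L^2$. Write the first sum in \eqref{zeta} as an integral in time. Since $h^{-2}|\xi_j|^2$ is bounded in $L^{p/2}$, part $(b)$ allows us to replace $A^n_{j(t)}$ by $A_t(\tX_{j(t)})$.
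\end{proof}

\subsection{Identification of the limits}

\begin{proof}[{\bf Proof} (of Theorem~\ref{T3})]
It suffices to prove each limit inequality along a further subsequence of an arbitrary subsequence. By Lemma~\ref{Ltv} and a diagonal argument, we may thus assume that ${\cal L}(\tX_{j(t)})\to f_t\,dy$ in total variation for almost every $t$, for each of the countably many admissible sequences used below. For such $t$, Lemma~\ref{Lzad} applies to $\tX_{j(t)}$ at the level $N_{j(t)}\sim\varphi(t)N$. The required $L^4$ bound is given by Lemma~\ref{Lmom} and does not depend on the scheme. We put
\[
Q_t=\varphi(t)^{-2/d}\,Q(f_t,A_t).
\]

\noindent{\sc Step 1} ({\em proof of \eqref{lim1}}). By \eqref{loc} with $p=5/2$, RMQ is admissible and Lemma~\ref{Llin}$(c)$ applies. The integrand there is bounded. By Lemma~\ref{Lzad}$(c)$, it converges almost everywhere to $\varphi(t)^{-2/d}\bar Q(f_t,A_t)$. Dominated convergence gives \eqref{lim1}.

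\smallskip
\noindent{\sc Step 2} ({\em upper bound in \eqref{lim2}}). Let $\beta\in\{1,\frac12,\frac13,\dots\}$. Define a scheme recursively by $S_j=\pi_j(\tX_j)$, where $\pi_j$ minimizes, up to $1/n$,
\[
\Psi_j(\pi)=h^{-2}\,\E|\xi|^2_{A_{t_j}(\tX_j)}+\beta h^{-3}\,\E|\xi|^3,\qquad\xi=\tX_j-\E(\tX_j\,|\,\pi(\tX_j)),
\]
among the Borel maps $\pi$ with at most $N_j$ values. Replacing the points of a grid by the conditional means of their cells at most doubles the $L^3$-error. Pierce's Lemma in $L^3$ therefore gives $\Psi_j(\pi_j)\le C$, uniformly in $\beta$. In particular $\max_j\|\xi_j\|_3=O(h)$ for fixed $\beta$, and Lemma~\ref{Llin}$(c)$ applies.

Whenever $\xi/h$ is bounded in $L^3$, replacing $A_{t_{j(t)}}$ by $A_t$ changes $\Psi_{j(t)}$ by $o(1)$. Hence, by Fatou's lemma for bounded functions,
\[
\limsup_n\rho^{-2}V_n^*\le\frac1T\int_0^T\psi_\beta(t)\,dt,\qquad\psi_\beta(t):=\limsup_n\Psi_{j(t)}(\pi_{j(t)})\le C .
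\]
Comparison with the maps of Lemma~\ref{Lzad}$(b)$ shows that $\psi_\beta(t)\le Q_t+\delta+\beta K(t,\delta)$ for almost every $t$ and all $\delta>0$, where $K(t,\delta)$ does not depend on $\beta$. Thus $\limsup_{\beta\to0}\psi_\beta(t)\le Q_t$. A second application of Fatou's lemma gives the upper bound.

\smallskip
\noindent{\sc Step 3} ({\em lower bound in \eqref{lim2}}). Take schemes with $V_n\le V_n^*+\rho^2/n$. They form an admissible sequence, by Theorem~\ref{T1} and Proposition~\ref{Pcomp}$(b)$. We have no $L^p$ bound on $\xi_j/h$ for these schemes, so we truncate. For $L>0$, set
\[
\xi'_j=\xi_j\mathbf 1_{\{|\xi_j|\le Lh\}},\qquad\zeta'=\sum_{j=1}^n\Pi_j\big(\xi_j'-\E(\xi'_j\,|\,S_j)\big),\qquad\Theta=\sum_{j=1}^n\E|\xi'_j|^2_{A^n_j}.
\]
The terms of $\zeta'$ are reverse martingale increments for $({\cal G}_j)$. Since $A^n_j$ is a function of $S_j$ and $\E(\xi_j\,|\,S_j)=0$, we get
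\[
\E(\zeta'\,|\,S_n)=0,\qquad\E(\zeta_n\cdot\zeta')=\Theta,\qquad\E|\zeta'|^2\le\Theta,\qquad\|\zeta'\|_4\le CL\rho .
\]
By Lemma~\ref{Llin}$(a)$, $\|\varepsilon_n-\zeta_n\|_{4/3}=o(\rho)$. Therefore
\[
V_n\ge2\,\E\big[(\bX_n-\E(\bX_n\,|\,S_n))\cdot\zeta'\big]-\E|\zeta'|^2=2\,\E(\varepsilon_n\cdot\zeta')-\E|\zeta'|^2\ge\Theta-o(\rho^2).
\]
As $|\xi'_j|\le Lh$, Lemma~\ref{Llin}$(b)$ gives
\[
\rho^{-2}\Theta=\frac1T\int_0^Th^{-2}\,\E|\xi'_{j(t)}|^2_{A_t(\tX_{j(t)})}\,dt+o(1).
\]
Moreover, $\frac1n\sum_j\PP(|\xi_j|>Lh)\le D_n/(L\rho)^2\le C/L^2$. For every $K>0$, Fatou's lemma now yields
\[
\liminf_n\rho^{-2}V_n^*\ge\frac1T\int_0^T\liminf_n\,\E\Big[K\wedge h^{-2}|\xi_{j(t)}|^2_{A_t(\tX_{j(t)})}\Big]dt-\frac{CK}{L^2}.
\]
Let $L\to\infty$ and then $K\to\infty$. By monotone convergence and Lemma~\ref{Lzad}$(a)$, the limit is at least $\frac1T\int_0^TQ_t\,dt$.
\end{proof}

\section*{Appendix}

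\begin{proof}[{\bf Proof} (of Lemma~\ref{Lmis})]
We may assume that $x_0=0$ and $s=1$. Put $\delta=e_{N,2}(Y)^2-e_{N+1,2}(Y)^2$, and let $Y'$ be a quadratic optimal quantization at level $N+1$. If $\delta>0$, then $Y'$ takes $N+1$ distinct values $y_i$, with weights $w_i$. Let $d_i$ be the distance from $y_i$ to the nearest other value. By stationarity, sending the cell of $y_i$ to that value increases the squared error by $w_id_i^2$. Thus $w_id_i^2\ge\delta$ for all $i$.

The open balls $B(y_i,d_i/2)$ are disjoint, and a grid with $M=\lfloor(N+1)/2\rfloor$ points misses at least half of them. Since $\|Y'\|_r\le1$, Pierce's Lemma gives
\[
(N+1)\,\delta/8\le e_{M,2}(Y')^2\le CN^{-2/d}.
\]
This is the first bound.

Let $\Gamma$ be the grid of $\widehat Y$. If $\dist(y,\Gamma)>u$, adding $y$ to $\Gamma$ lowers the squared distance by at least $u^2/3$ on $B(y,u/3)$. Hence $\PP(Y\in B(y,u/3))\le3\delta/u^2$. The grid meets the closed unit ball, because $\|\widehat Y\|_r\le1$. For $R\ge1$, the set $\{y:|y|\le R,\ \dist(y,\Gamma)>u\}$ is therefore empty unless $u\le2R$. In that case it is covered by $C(R/u)^d$ balls of radius $u/3$ centered in it. Taking $u=vN^{-1/d}$ with $v\ge1$, we obtain
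\[
\PP\big(N^{1/d}|Y-\widehat Y|>v\big)\le CR^dv^{-d-2}+R^{-r}.
\]
For $R=v^{(d+2)/(d+r)}$, the right hand side is $Cv^{-r(d+2)/(d+r)}$. The second bound follows by integration.
\end{proof}

\begin{proof}[{\bf Proof} (of Lemma~\ref{Lzad})]
We use finite families of disjoint compact cubes $\mathsf C_i$ of positive $f$-mass, with constant positive definite matrices $A_i$. Set $c_i=Q(f\mathbf 1_{\mathsf C_i},A_i)$. Zador's Theorem and a linear change of variables give
\begin{equation}\label{zc}
\inf_{{\rm card}(\Gamma)\le M}\int_{\mathsf C_i}\min_{z\in\Gamma}|y-z|_{A_i}^2\,f(y)\,dy\sim c_iM^{-2/d}\qquad(M\to\infty).
\end{equation}
The cubes can be chosen so that their union has $f$-mass arbitrarily close to $1$ and
\[
Q':=\Big(\sum_ic_i^{\frac d{d+2}}\Big)^{1+\frac2d}
\]
is arbitrarily close to $Q(f,A)$. We may require either $A_i\le A$ on each $\mathsf C_i$, or $A_i\ge A$ on each $\mathsf C_i$.

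Given $\eta\in(0,1/2)$, place regular lattices in the cubes, with at most $\eta N$ points in total and mesh $O(N^{-1/d})$. If $\Gamma$ contains the lattice of $\mathsf C_i$, then $N^{2/d}\min_{z\in\Gamma}|y-z|^2_{A_i}$ is bounded on $\mathsf C_i$ by a constant $K_0$ independent of $n$ and $\Gamma$. Its integrals over $\mathsf C_i$ against ${\cal L}(Y_n)$ and against $f\,dy$ thus differ by $o(1)$, uniformly in $\Gamma$.

\smallskip
\noindent$(a)$ Take $A_i\le A$, and let $\Gamma$ be the union of the lattices and of the range of $Y_n'$. Choose disjoint neighborhoods of the cubes, and let $M_i$ be the number of points of $\Gamma$ in the $i$-th one. For large $n$, the minimum over $\Gamma$ is attained among these $M_i$ points for every $y\in\mathsf C_i$. Moreover, $M_i\to\infty$ and $\sum_iM_i\le(1+\eta)N$. For $K\ge K_0$, \eqref{zc} and H\"older's inequality give
\[
\liminf_n\E\big[K\wedge N^{2/d}|Y_n-Y_n'|_{A(Y_n)}^2\big]\ge\liminf_n\sum_ic_i(M_i/N)^{-2/d}\ge(1+\eta)^{-2/d}Q' .
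\]

\noindent$(b)$ Take $A_i\ge A$. Share $(1-2\eta)N$ points among the cubes in proportion to $c_i^{d/(d+2)}$, rounding down. For each cube, take an optimal grid for \eqref{zc}, add the lattice, and partition the cube into Voronoi cells for $|\cdot|_{A_i}$. Partition the complement of the cubes by the Voronoi cells of an $L^3$-optimal grid for $Y_n$ with $\lfloor\eta N\rfloor$ points. Let $\pi_n$ be the index of the cell.

Replacing the grid points by conditional means lowers the quadratic cost of each cell for its constant metric, and at most doubles the $L^3$-error. The lattices and Pierce's Lemma then give the bound on $\|\xi_n\|_3$. With H\"older's inequality on the complement of the cubes, we also get
\[
\limsup_nN^{2/d}\,\E|\xi_n|^2_{A(Y_n)}\le(1-2\eta)^{-2/d}Q'+C\eta^{-2/d}\Big(1-\int_{\cup_i\mathsf C_i}f\Big)^{1/3}.
\]
It suffices to choose first $\eta$ and then the cubes.

\smallskip
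\noindent$(c)$ We perturb the metric, as Zamir and Feder \cite{ZF} do for lattice quantizers. By $(a)$ and $(b)$ for the identity matrix, $N^{2/d}\,\E|Y_n-\widehat Y_n|^2\to Q(f,I_d)$. For small $\theta$ of either sign, $(a)$ applied to $I_d+\theta A$ then yields
\[
\liminf_n\,\theta N^{2/d}\,\E|Y_n-\widehat Y_n|^2_{A(Y_n)}\ge Q(f,I_d+\theta A)-Q(f,I_d)=\theta\,\bar Q(f,A)+o(\theta).
\]
Divide by $|\theta|$ and let $\theta\to0$ from both sides.
\end{proof}

For Lemma~\ref{Lcz} we use the Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{Ste} on $\R\times\R^d$, with the parabolic distance $\mathsf d=|t-s|^{1/2}+|y-x|$. We need it in the following form. Let ${\cal T}$ be an integral operator, bounded on $L^p$ for some $p\in(1,\infty)$. Suppose that its kernel $K(t,y;s,x)$ is locally Lipschitz in the integration variable $(s,x)$, with
\begin{equation}\label{std}
|K|\le C\mathsf d^{-d-2},\qquad|\nabla_xK|\le C\mathsf d^{-d-3},\qquad|\partial_sK|\le C\mathsf d^{-d-4}.
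\end{equation}
Then ${\cal T}$ is of weak type $(1,1)$ and is bounded on $L^r$ for $1<r\le p$. The bounds depend only on $d$, $p$, $r$, $C$ and the $L^p$ norm of ${\cal T}$.

\begin{proof}[{\bf Proof} (of Lemma~\ref{Lcz})]
Replace $a(\underline u,z)$ by $\lambda I_d$ for $u$ outside the window, so that $\Sigma(s,t,z)$ is defined for all real $s<t$ and all $z\in B$. For $\epsilon\in(0,1)$, let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[\epsilon,1/\epsilon]$ and supported in $[\epsilon/2,2/\epsilon]$, with $|\chi'(u)|\le C/u$. Let ${\cal T}^z$ be the operator with kernel
\[
K^z(t,y;s,x)=\chi(t-s)\,(\partial^2g_{\Sigma(s,t,z)})(y-x).
\]
All the constants below are independent of $\epsilon$ and of $z,z'\in B$.

Write $\Sigma=\Sigma(s,t,z)$ and $\Sigma'=\Sigma(s,t,z')$. Their eigenvalues lie between $\lambda(t-s)$ and $C_B(t-s)$. Moreover, $\|\Sigma-\Sigma'\|\le C_B|z-z'|(t-s)$, and $\Sigma-\Sigma'$ is Lipschitz in $(s,t)$ with constant $C_B|z-z'|$. We also have
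\[
g_\Sigma-g_{\Sigma'}=\frac12\int_0^1\Tr\big[(\Sigma-\Sigma')\nabla^2g_{\theta\Sigma+(1-\theta)\Sigma'}\big]\,d\theta .
\]
The derivatives of order $l$ of all these Gaussian densities, at the point $y-x$, are bounded by $C_B(t-s)^{-(d+l)/2}\exp\big(-|y-x|^2/(C_B(t-s))\big)$. It follows that the kernels $K^z$ and $(K^z-K^{z'})/|z-z'|$, as well as their transposes, satisfy \eqref{std}.

These kernels act by convolution in space, and their spatial Fourier transforms are bounded by $C_B|\omega|^2e^{-\lambda|\omega|^2(t-s)/4}\mathbf 1_{\{s<t\}}$. The integral of this bound in time does not depend on $\omega\ne0$. By Young's inequality in time and Plancherel's identity, the operators are bounded on $L^2$. The Calder\'on--Zygmund theorem, applied to them and to their adjoints, gives for every $p\in(1,\infty)$
\[
\|{\cal T}^zF\|_{L^p}\le C_B\|F\|_{L^p},\qquad\|{\cal T}^zF-{\cal T}^{z'}F\|_{L^p}\le C_B|z-z'|\,\|F\|_{L^p}.
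\]

Fix $p=d+1$. The map $z\mapsto{\cal T}^zF(t,y)$ is continuous. Chaining along $2^{-l}$-nets of $B$, as in Kolmogorov's continuity criterion, yields
\[
\Big\|\sup_{z\in B}|{\cal T}^zF|\Big\|_{L^p}\le C_B\sum_{l\ge0}2^{ld/p}\,2^{-l}\,\|F\|_{L^p}\le C_B\|F\|_{L^p}.
\]
Hence ${\cal T}F(t,y)=\mathbf 1_B(y)\,{\cal T}^yF(t,y)$ defines a bounded operator on $L^p$. Its kernel satisfies \eqref{std}, which involves no regularity in $y$. So ${\cal T}$ is of weak type $(1,1)$, uniformly in $\epsilon$.

Apply this to mollifications of $\nu=\sum_i\delta_{t_i}\otimes\nu_i$. For fixed $\epsilon$, the kernel is bounded and continuous in $(s,x)$, so their images converge pointwise to ${\cal T}\nu$. As $\epsilon\to0$, ${\cal T}\nu$ converges to $H$ at every point of $(t_m,t'']\times B$. By Fatou's lemma, the weak type inequality passes to both limits.
\end{proof}

\end{document}
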